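\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Endpoint estimates for fractional maximal functions]{Endpoint estimates for the derivative of the centered fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 26A45, 46E36}

\begin{document}

\begin{abstract}
We consider the centered fractional maximal operator on functions of bounded variation. On the line, we find the best constant in the endpoint estimate for the derivative when the order $\beta$ is close to one. It equals $(1-\beta)^{2-\beta}$ and is attained by characteristic functions of intervals. For all $\beta>1/2$ we determine the constant up to the factor $(2\beta-1)^{-1}$, and an example shows that the formula is false for small $\beta$. We also prove the endpoint estimate, in the full range of positive orders, in doubling metric measure spaces with an isoperimetric inequality.
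\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of maximal functions began with the Sobolev estimates of \cite{K} and, for fractional operators, of \cite{KS}. The endpoint $p=1$, raised in \cite{HO}, requires different methods. On the line, the noncentered Hardy--Littlewood maximal operator does not increase variation \cite{AP}, and the best constants for the $L^p$ norm of its derivative were found in \cite{LMP}. Centered operators are harder to treat. The variation bound is due to Kurka \cite{Ku}, and the planar case was obtained only recently \cite{O}. The conjectured constant one in Kurka's theorem has been verified for special classes of functions, see \cite{BW} and the discussion in \cite{CW}.

For $0<\beta<1$, the centered fractional maximal function on the line is
\[
\M_\beta f(x)=\sup_{r>0}\,(2r)^{\beta-1}\int_{x-r}^{x+r}|f(y)|\,dy,
\]
and the endpoint estimate reads
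\begin{equation}\label{endpoint}
\|(\M_\beta f)'\|_{L^q(\R)}\le C_\beta\Var(f),\qquad q=\frac1{1-\beta}.
\end{equation}
Carneiro and Madrid \cite{CM} proved the noncentered version. They asked for its best constant and whether the centered version holds, see also \cite{Ca}. The centered estimate was proved in \cite{BM}, and Weigt \cite{W} extended it to all dimensions.

This paper deals with two remaining questions. The first concerns the smallest possible $C_\beta$ in \eqref{endpoint}, which to our knowledge has not been known for any $\beta$. We show that there is $\beta_0<1$ such that
\begin{equation}\label{formula}
C_\beta=(1-\beta)^{2-\beta}\qquad\text{for }\beta_0<\beta<1.
\end{equation}
The same constant is optimal on the integers. Moreover,
\[
(1-\beta)^{2-\beta}\le C_\beta\le\frac{(1-\beta)^{2-\beta}}{2\beta-1}
\qquad\text{for }\frac12<\beta<1.
\]
The main difficulty is that the maximal function may increase steeply as the point moves away from the bulk of $f$. We show that this forces the maximizing intervals on the opposite side to be long, and that the resulting loss outweighs the gain.

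This answers the first question only in part. The value of $\beta_0$ given by the proof is very close to one, and we do not know whether \eqref{formula} holds for all $\beta\ge1/2$. Some restriction is necessary, since in Section \ref{sec:examples} we show that \eqref{formula} fails for small $\beta$.

The second question is whether the endpoint estimate holds outside the Euclidean space. In metric measure spaces, Sobolev estimates for fractional maximal functions were obtained in \cite{HKNT} and \cite{HLNT} for exponents greater than one. In Section \ref{sec:metric} we prove the endpoint estimate
\[
\M_\alpha u(x)\le \M_\alpha u(y)+d(x,y)g(x),\qquad
\|g\|_{L^{Q/(Q-\alpha),1}(X)}\le C\|Du\|(X),
\]
for all $0<\alpha<Q$, where $Q$ is the exponent in a lower bound for the measure. It holds for the discrete operator, and for the centered and noncentered operators under an annular decay condition. In particular, it holds in every Carnot group. In place of the Poincar\'e inequality, we only need an isoperimetric inequality for functions supported in balls.

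\section{Notation and preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:examples} we write $\theta=1-\beta=1/q$, and $c$ and $C$ denote positive absolute constants. By $\Var(f)$ we mean the total mass of the distributional derivative. H\"older's inequality gives
\begin{equation}\label{holder}
|\M_\beta f-\M_\beta g|\le\|f-g\|_{L^{1/\beta}(\R)}.
\end{equation}

We call $f$ \emph{normalized} if it is nonnegative, continuous, piecewise affine and compactly supported, and $\Var(f)=2$. Then $f\le1$, and $M=\M_\beta f$ is a Lipschitz function by \eqref{holder}. The supremum defining $M(x)$ is attained. Let $I_x=[a,b]$ be the longest maximizing interval, let $L=L(x)$ be its length, and let $m=m(x)$ be the average of $f$ over $I_x$. Thus $M=mL^\beta$ and $0<m\le1$. The function $L$ is upper semicontinuous, so these quantities are measurable.

Identities of the following type are standard, see for example \cite{LM} and \cite{BM}.

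\begin{lemma}\label{best}
Let $f$ be normalized. Then $f(a)+f(b)=2\theta m$, and the average of $f$ over every interval $[a-h,a]$ or $[b,b+h]$ with $h>0$ is strictly less than $2\theta m$. If $M$ is differentiable at $x$, then $M'(x)=L^{-\theta}(f(b)-f(a))$.
\end{lemma}

\begin{proof}
The first claim says that the derivative with respect to the radius vanishes. For the second one, maximality gives
\[
\int_{a-h}^{b+h}f\,dy\le mL\Big(1+\frac{2h}L\Big)^\theta<mL+2\theta mh .
\]
The last claim holds because $z\mapsto L^{-\theta}\int_{z-L/2}^{z+L/2}f\,dy$, with $L$ fixed, touches $M$ from below at $x$.
\end{proof}

Let $\kappa=|f(b)-f(a)|/(2\theta m)\in[0,1]$. Then $|M'|=2\theta\kappa M/L$ almost everywhere, and
\[
E(f):=\int_\R\Big|\frac{M'}{2\theta}\Big|^q\,dx=\int_\R\frac{(\kappa m)^q}{L}\,dx .
\]
This quantity is invariant under translations, dilations and reflections of the variable.

The components of the sets $\{f>t\}$, $t>0$, are called \emph{level intervals}. Define a measure $\pi$ on intervals by
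\[
\int\Psi(J)\,d\pi(J)=\int_0^\infty\sum_{J\text{ a component of }\{f>t\}}\Psi(J)\,dt .
\]
The total mass of $\pi$ is $\Var(f)/2=1$, and $f(z)=\pi(\{J:z\in J\})$.

\begin{lemma}\label{approx}
Suppose that $E(f)\le A^q\theta$ for all normalized $f$. If $\Var(f)<\infty$ and $\M_\beta f\not\equiv\infty$, then $\M_\beta f$ is locally absolutely continuous and \eqref{endpoint} holds with the constant $A\theta^{1+\theta}$.
\end{lemma}

\begin{proof}
For multiples of normalized functions this is the assumption. By the theorem of F.~Riesz, the conclusion is equivalent to the inequalities
\[
\sum_i\frac{|\M_\beta f(x_{i+1})-\M_\beta f(x_i)|^q}{(x_{i+1}-x_i)^{q-1}}\le\big(A\theta^{1+\theta}\Var(f)\big)^q
\]
for all $x_1<\dots<x_n$. These are preserved under pointwise limits that are finite at one point.

Since $\M_\beta f\not\equiv\infty$, the limits of $f$ at $\pm\infty$ are zero. Hence $f_k=(|f|-1/k)_+$ is bounded and compactly supported, $\Var(f_k)\le\Var(f)$, and $\M_\beta f_k$ increases to $\M_\beta f$. By mollification and linear interpolation, $f_k$ is a limit in $L^{1/\beta}(\R)$ of multiples of normalized functions with variation at most $\Var(f_k)$. The claim follows from \eqref{holder}.
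\end{proof}

\section{The best constant on the line}\label{sec:line}

We begin with an estimate that is sharp up to a controlled factor.

\begin{lemma}\label{crude}
Let $f$ be normalized, $\theta<1/2$ and $p\ge1$. Let $Y\subset\R$ be measurable. Suppose that the family $\mathcal J$ contains every level interval that lies in $I_x$ for some $x\in Y$. Then
\[
\int_Y\frac{m^p}L\,dx\le\frac1p\Big(\frac{\pi(\mathcal J)}{1-2\theta}\Big)^p .
\]
\end{lemma}

\begin{proof}
A level interval that meets $I_x$ but is not contained in it contains $a$ or $b$. Hence Lemma \ref{best} gives
\[
mL=\int|J\cap I_x|\,d\pi(J)\le\int_{\{J\subset I_x\}}|J|\,d\pi(J)+2\theta mL .
\]
If $J\subset I_x$ has center $c_J$, then $L\ge|J|+2|x-c_J|$. Thus, for $x\in Y$,
\[
(1-2\theta)\,mL^{-1/p}\le\int_{\mathcal J}\frac{|J|}{(|J|+2|x-c_J|)^{1+1/p}}\,d\pi(J).
\]
For each $J$, the $L^p(\R)$ norm of the integrand is $p^{-1/p}$. Minkowski's inequality gives the claim.
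\end{proof}

Taking $p=q$ and using Lemma \ref{approx}, we obtain the following result.

\begin{theorem}
If $1/2<\beta<1$, then $C_\beta\le(1-\beta)^{2-\beta}/(2\beta-1)$.
\end{theorem}

Next we remove the factor $2\beta-1$. In the next three lemmas, $\theta$ is smaller than a suitable absolute constant, and $f$ is a normalized function with
\begin{equation}\label{contra}
E(f)>\theta .
\end{equation}
We will derive a contradiction. First we find an interval on which $f$ is nearly equal to one.

\begin{lemma}\label{core}
After a translation and a dilation, the following holds with
\[
K=[-\tfrac12,\tfrac12],\quad \eps=1-\int_Kf\,dy,\quad G=\{x:K\subset I_x\},\quad s=\inf_G\,(L-1).
\]
\begin{enumerate}
\item[(i)] $0\le\eps\le4\theta$, $0\le s\le5\theta$, and $mL\le1-\eps+2\theta(L-1)$ on $G$.
\item[(ii)] $G$ contains the interior of $K$, and $\int_{\R\setminus G}m^qL^{-1}\,dx\le\theta(2\eps)^q$.
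\item[(iii)] If $z\le\zeta\le-\frac12$ or $\frac12\le\zeta\le z$, then $f(\zeta)\ge f(z)-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\le1-4\theta\le(1-2\theta)^2$ everywhere, then Lemma \ref{crude} with $p=q/2$ gives $E(f)\le2\theta(1-2\theta)^{q/2}\le2\theta/e$, contrary to \eqref{contra}. Hence $m(x^*)>1-4\theta$ for some $x^*$.

Let $K$ maximize $\int_K(f-2\theta)\,dy$ among the closed subintervals of $I_{x^*}$. The maximum is positive, so we may normalize $K$ as stated. By maximality, $f$ has average at least $2\theta$ over each subinterval of $K$ that shares an endpoint with $K$. By maximality and Lemma \ref{best} at $x^*$, it has average at most $2\theta$ over each interval adjacent to $K$.

The latter property gives the last inequality in (i). At $x^*\in G$ this implies
\[
(1-6\theta)L(x^*)\le1-2\theta-\eps,
\]
and the bounds for $\eps$ and $s$ follow because $L(x^*)\ge1$.

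By the former property and Lemma \ref{best}, no $I_x$ has an endpoint in the interior of $K$. Thus $I_x$ either contains $K$ or is disjoint from its interior. In particular, $G$ contains the interior of $K$. The level intervals disjoint from $K$ have $\pi$-measure at most $1-\max_Kf\le\eps$. Lemma \ref{crude} now gives (ii). Finally, in (iii), a level interval that contains $z$ but not $\zeta$ is disjoint from $K$.
\end{proof}

As in \cite{BW}, we introduce an auxiliary maximal function that uses only large radii. Let $D(x)=1+2|x|$ and
\[
N(x)=\sup_{2r\ge D(x)}(2r)^{-\theta}\int_{x-r}^{x+r}f\,dy .
\]
The intervals in this supremum are precisely the centered ones that contain $K$. Hence $N\le M$, with equality on $G$. Increasing the radius by $|x-z|$ shows that
\begin{equation}\label{cone}
N(z)\ge\Big(1+\frac{2|x-z|}{D(x)}\Big)^{-\theta}N(x)\qquad\text{for all }x,z\in\R .
\end{equation}
Thus $N$ is locally Lipschitz, and
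\[
w=-\sgn(x)\,\frac{N'D}{2\theta N}\in[-1,1]
\]
almost everywhere. Note that $w<0$ at the points where $N$ increases away from $K$.

Set $\omega=|w|$ at those $x\in G\setminus\{0\}$ where $M$ and $N$ are differentiable, and $\omega=0$ elsewhere. Finally, let
\[
P=ND^{-\beta},\qquad d\lambda=\frac{P^q}{D}\,dx,\qquad U=\int_\R(1-\omega^q)\,d\lambda .
\]
At the points of differentiability in $G\setminus\{0\}$ we have $M'=N'$, and therefore
\begin{equation}\label{onG}
\omega=\kappa\frac DL,\qquad \omega P\le\kappa m\le m\le P,\qquad
\int_G\frac{(\kappa m)^q}L\,dx=\int_\R\omega^q\,d\lambda .
\end{equation}
Here we used $m=P(D/L)^\beta$ and $D\le L$.

\begin{lemma}\label{potential}
On each half-line, $P$ decreases strictly to zero and $PD$ is nondecreasing as $|x|$ grows. Moreover,
\begin{equation}\label{supply}
\int_\R(\beta+\theta w)\,d\lambda=\theta N(0)^q,\qquad
\lambda(\{P\le\tau\})\le\frac{\theta\tau^q}{1-2\theta}\quad\text{for }\tau>0,
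\end{equation}
and
\begin{equation}\label{N0}
1-4\theta^2\le N(0)\le1-\eps+2\theta s .
\end{equation}
In particular, $\eps\le14\theta^2$, and for $|x|\le2\theta$ we have $P(x)\ge7/10$ and $c\le P(x)^q\le2$.
\end{lemma}

\begin{proof}
We have $P\le\|f\|_{L^1(\R)}/D$ and
\[
-\sgn(x)\frac{P'}P=\frac{2(\beta+\theta w)}D,\qquad 1-2\theta\le\beta+\theta w\le1 .
\]
This gives the monotonicity claims, and \eqref{supply} follows by integrating the derivative of $P^q$.

For $x\in G$, inequality \eqref{cone} gives $N(0)\le N(x)D(x)^\theta\le m(x)L(x)$. Hence the upper bound in \eqref{N0} follows from Lemma \ref{core}(i).

If $N(0)^q\le1-3\theta$, then \eqref{onG}, \eqref{supply} and Lemma \ref{core}(ii) give
\[
E(f)\le\theta\,\frac{1-3\theta}{1-2\theta}+\theta(8\theta)^q\le\theta,
\]
contrary to \eqref{contra}. Thus $N(0)\ge(1-3\theta)^\theta\ge1-4\theta^2$. The remaining claims follow from $s\le5\theta$ and $N(0)/D\le P\le N(0)$.
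\end{proof}

The next lemma is the key step. A nearly extremal slope at one point forces $f$ to have a tail on one side of $K$, and this tail makes the slope smaller on the other side.

\begin{lemma}\label{tail}
Suppose that $\omega(x_1)^q\ge1/2$ and $\eps\le20\theta^2P(x_1)$. Let $\ell$ be the distance from $K$ to that endpoint of $I_{x_1}$ at which $f$ is larger. Then
\[
U\ge c\,P(x_1)^q\min\Big\{\theta,\frac{\ell}{D(x_1)}\Big\}.
\]
\end{lemma}

\begin{proof}
Write $P_1=P(x_1)$ and $D_1=D(x_1)$. By symmetry, we may assume that the endpoint in question is the left one, $a_1=-\frac12-\ell$. Since $\omega(x_1)\ge1-\theta$, \eqref{onG} gives
\[
f(a_1)\ge2\theta\kappa(x_1)m(x_1)\ge2\theta(1-\theta)P_1 .
\]
By Lemma \ref{core}(iii),
\begin{equation}\label{dense}
f\ge2\theta t\quad\text{on }[a_1,-\tfrac12],\qquad\text{where }t=(1-11\theta)P_1 .
\end{equation}

Choose $x_2>0$ with $P(x_2)=t$, and write $D_2=D(x_2)$. If $D_2\ge D_1$, then \eqref{cone} gives $N(x_1)\ge3^{-\theta}N(x_2)$, that is, $(D_2/D_1)^\beta\le3^\theta/(1-11\theta)$. Hence $D_2\le2D_1$ in every case. Let
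\[
Y=\{x\ge x_2:D(x)\le(1+\theta)D_2\}.
\]
On $Y$ we have $D\le3D_1$ and $t/(1+\theta)\le P\le t$. It follows that
\[
\lambda(Y)\ge\frac12\Big(\frac t{1+\theta}\Big)^q\log(1+\theta)\ge c\,\theta P_1^q .
\]

Let $x\in Y\cap G$, so that $m(x)\le P(x)\le t$. By \eqref{dense} and Lemma \ref{best}, the left endpoint of $I_x$ cannot lie in $(a_1,-\frac12]$. Hence $L(x)\ge2(x-a_1)=D(x)+2\ell$. By \eqref{onG} and Bernoulli's inequality,
\[
\omega^q\le\Big(1+\frac{2q\ell}{3D_1}\Big)^{-1}
\]
on $Y\cap G$. The same holds on $Y\setminus G$, where $\omega=0$. Thus $1-\omega^q\ge c\min\{1,q\ell/D_1\}$ on $Y$, and integration over $Y$ proves the claim.
\end{proof}

We can now identify the best constant.

\begin{theorem}\label{main}
There is $\beta_0<1$ with the following property. If $\beta_0<\beta<1$, $q=1/(1-\beta)$, $\Var(f)<\infty$ and $\M_\beta f\not\equiv\infty$, then $\M_\beta f$ is locally absolutely continuous and
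\[
\|(\M_\beta f)'\|_{L^q(\R)}\le(1-\beta)^{2-\beta}\Var(f).
\]
Equality holds for the characteristic function of a bounded interval.
\end{theorem}

\begin{proof}
The equality is verified in Example \ref{ex1}. By Lemma \ref{approx}, it suffices to show that \eqref{contra} is impossible for small $\theta$. Assume that it holds, and let
\[
S=\{x:w(x)<0,\ \omega(x)^q>1-4\theta\}.
\]
If $w\ge0$, then $\omega^q-\beta-\theta w\le-\beta(1-\omega^q)$. If $w<0$, then $\omega^q-\beta-\theta w\le2\theta-(1-\omega^q)$. In both cases,
\[
\omega^q\le\beta+\theta w-\tfrac12(1-\omega^q)+2\theta\chi_S .
\]
We integrate with respect to $\lambda$ and use \eqref{onG}, \eqref{supply} and Lemma \ref{core}(ii). This gives
\begin{equation}\label{balance}
E(f)\le\theta N(0)^q-\frac U2+2\theta\lambda(S)+\theta(2\eps)^q .
\end{equation}

First we show that $s\le CU$. The points with $|x|\le s/4$ belong to $G$, and both endpoints of $I_x$ are at distance at least $s/4$ from $K$. By Lemma \ref{potential}, these points satisfy $P^q\ge c$ and $\eps\le20\theta^2P$. If $\omega^q<1/2$ at all of them, then $U\ge cs$ by the definition of $U$. Otherwise Lemma \ref{tail} gives the same bound, since $s\le5\theta$.

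By the mean value theorem and \eqref{N0}, we have $\theta(N(0)^q-1)=k(N(0)-1)$ for some $k\in[1/2,2]$. Consequently,
\begin{equation}\label{first}
\theta N(0)^q\le\theta-\frac\eps2+4\theta s\le\theta-\frac\eps2+C\theta U .
\end{equation}

It remains to estimate $\lambda(S)$. Let $\tau=\eps/(20\theta^2)<1$, $S_1=S\cap\{P<\tau\}$ and $S_2=S\setminus S_1$. By \eqref{supply},
\begin{equation}\label{second}
2\theta\lambda(S_1)\le4\theta^2\tau=\frac\eps5 .
\end{equation}

Let $x\in S_2$. If $x<0$, then $w(x)<0$ means that $M'(x)<0$, so $f$ is larger at the left endpoint of $I_x$. Since $K\subset I_x$, this endpoint is at distance at least $2|x|$ from $K$. The case $x>0$ is symmetric. Lemma \ref{tail} gives
\[
P(x)^q\min\Big\{\theta,\frac{2|x|}{1+2|x|}\Big\}\le CU .
\]
If $|x|\le\theta$, this implies $|x|\le CU$, and these points have $\lambda$-measure at most $CU$ because $P^q\le2$. If $|x|>\theta$, it implies $P(x)^q\le CU/\theta$, and these points have $\lambda$-measure at most $CU$ by \eqref{supply}. Hence $\lambda(S_2)\le CU$.

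Combining this with \eqref{balance}, \eqref{first}, \eqref{second} and $\theta(2\eps)^q\le\eps/5$, we arrive at
\[
E(f)\le\theta-\frac\eps{10}-\Big(\frac12-C\theta\Big)U .
\]
For small $\theta$ this contradicts \eqref{contra}.
\end{proof}

For $f\colon\mathbb Z\to\R$, let
\[
\M^{\mathbb Z}_\beta f(n)=\sup_{r=0,1,2,\dots}(2r+1)^{\beta-1}\sum_{|k|\le r}|f(n+k)|,
\]
and write $\Delta f(n)=f(n+1)-f(n)$.

\begin{corollary}
If $\beta_0<\beta<1$ and $\M^{\mathbb Z}_\beta f\not\equiv\infty$, then
\[
\|\Delta\M^{\mathbb Z}_\beta f\|_{\ell^q}\le(1-\beta)^{2-\beta}\|\Delta f\|_{\ell^1},
\]
and the constant is the best possible.
\end{corollary}

\begin{proof}
Let $\bar f=|f(n)|$ on $[n-\frac12,n+\frac12)$. For an integer center and a length $L$ between two consecutive odd integers, the fractional average of $\bar f$ has the form $(A+BL)L^{-\theta}$ with $B\ge0$. Its derivative has the sign of $\beta BL-\theta A$, so it is largest at one of the two odd integers. For $L\le1$ it is nondecreasing. Hence $\M_\beta\bar f=\M^{\mathbb Z}_\beta f$ on $\mathbb Z$. The inequality follows from Theorem \ref{main} and Jensen's inequality. By Example \ref{ex1} and convergence of Riemann sums, the functions $\chi_{\{-k,\dots,k\}}$ with $k\to\infty$ show that the constant is optimal.
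\end{proof}

\section{Examples}\label{sec:examples}

The first example gives the lower bound for $C_\beta$.

\begin{example}\label{ex1}
Let $f=\chi_{[-1,1]}$. As in the preceding proof, the supremum is attained at a radius $r=|1-|x||$ or $r=1+|x|$. Hence
\[
\M_\beta f(x)=\max\big\{(2-2|x|)_+^\beta,\ 2(2+2|x|)^{-\theta}\big\}.
\]
The first term is larger precisely when $|x|<1$ and $(1-|x|)^\beta(1+|x|)^\theta>1$. For $\beta\ge1/2$ this never happens, and thus
\[
\int_\R|(\M_\beta f)'|^q\,dx=2\int_0^\infty\frac{(4\theta)^q}{(2+2x)^{q+1}}\,dx=\theta(2\theta)^q .
\]
Since $\Var(f)=2$, we have $C_\beta\ge\theta^{1+\theta}$ for $\beta\ge1/2$.
\end{example}

The same function shows that Theorem \ref{main} does not extend to all $\beta$.

\begin{example}
Let $\beta<1/2$. The first term above is now larger for $0<|x|<x_0$, where $x_0\in(0,1)$ solves $(1-x_0)^\beta(1+x_0)^\theta=1$. Therefore
\[
\int_\R|(\M_\beta f)'|^q\,dx
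=(2\beta)^q\,\frac\theta\beta\log(1+x_0)+\theta\Big(\frac{2\theta}{1+x_0}\Big)^q .
\]
As $\beta\to0$, we have $x_0\to1$, and the right-hand side tends to $2\log2+1$. Hence
\[
\liminf_{\beta\to0}C_\beta\ge\frac12+\log2>1=\lim_{\beta\to0}(1-\beta)^{2-\beta}.
\]
\end{example}

\section{The endpoint estimate in metric spaces}\label{sec:metric}

From now on, constants may depend on $\alpha$ and on the constants in the assumptions on the space.

\subsection{Assumptions and operators}

Let $(X,d,\mu)$ be a metric space with a Borel regular doubling measure such that balls have positive and finite measure. We assume that
\begin{equation}\label{lower}
\mu(B(x,r))\ge c_lr^Q\qquad\text{for all }x\in X,\ r>0,
\end{equation}
and we fix $0<\alpha<Q$. By doubling, there is $\sigma\ge\alpha$ such that
\[
\mu(B(z,R))\le C(R/r)^\sigma\mu(B(y,r))
\]
whenever $y\in B(z,R)$ and $r\le R$. The radius of a ball $B$ is denoted by $r_B$, and the average of $u$ over $B$ by $u_B$.

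Let $\Lip v(x)=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$. For $u\in L^1(X)$, set
\[
\|Du\|(X)=\inf\,\liminf_{i\to\infty}\int_X\Lip u_i\,d\mu,
\]
where the infimum is over all sequences of Lipschitz functions with bounded support that converge to $u$ in $L^1(X)$. We write $u\in BV(X)$ if this is finite. See \cite{Mi} and \cite{AD} for this notion.

Our main assumption is the following isoperimetric inequality of Faber--Krahn type. There are $c_I,\eta>0$ such that
\begin{equation}\label{FK}
\int_Xv\,d\mu\le c_Ir_B\Big(\frac{\mu(\{v>0\})}{\mu(B)}\Big)^\eta\int_X\Lip v\,d\mu
\end{equation}
for every ball $B$ and every Lipschitz function $v\ge0$ that vanishes outside $B$.

If $X$ supports a weak $(1,1)$-Poincar\'e inequality, then there is $p>1$ such that $((v^p)_B)^{1/p}\le Cr_B(\Lip v)_B$ for such $v$, see \cite[Theorems 4.21 and 5.51]{BB}. In that case \eqref{FK} follows from H\"older's inequality. It also follows from the Sobolev inequality $\|v\|_{L^{Q/(Q-1)}}\le C\|\Lip v\|_{L^1}$ together with $\mu(B)\le Cr_B^Q$.

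For $u\ge0$, we consider three operators of the form $Tu=\sup_rT_ru$. For general $u$ we set $Tu=T|u|$. The centered and noncentered operators are given by
\[
T_ru(x)=r^\alpha u_{B(x,r)}\qquad\text{and}\qquad T_ru(x)=\sup_{z\in B(x,r)}r^\alpha u_{B(z,r)} .
\]
Such maximal functions may be irregular in general spaces, see \cite{Bu} and \cite{HLNT}. For these two operators we therefore assume the annular decay condition
\begin{equation}\label{annular}
\mu\big(B(x,r)\setminus B(x,r-h)\big)\le c_A\frac hr\,\mu(B(x,r)),\qquad 0<h<r .
\end{equation}

The discrete operator of \cite{HKNT} needs no such condition. For each rational $r>0$, take a covering of $X$ by balls $B_i$ of radius $r$ such that the balls $6B_i$ have bounded overlap. Take also a partition of unity of nonnegative $C/r$-Lipschitz functions $\varphi_i$ with $\varphi_i\ge c$ on $3B_i$ and $\varphi_i=0$ outside $6B_i$. Then
\[
T_ru=r^\alpha\sum_i\varphi_iu_{3B_i},
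\]
and the supremum is taken over rational radii.

In all three cases, doubling gives
\begin{equation}\label{T1}
c\,r^\alpha u_{B(x,r)}\le T_ru(x)\le Cr^\alpha u_{B(x,9r)} .
\end{equation}
Moreover, for all $x,y\in X$ and every admissible $r$ there is an admissible $r'\ge r$ with
\begin{equation}\label{T2}
T_{r'}u(y)\ge T_ru(x)-Cd(x,y)\,r^{\alpha-1}u_{B(x,9r)} .
\end{equation}
For the discrete operator, take $r'=r$ and use the Lipschitz bound for those $\varphi_i$ that do not vanish at $x$. For the other two, take $r'=r+d(x,y)$. Then \eqref{annular} gives $T_{r'}u(y)\ge(1-2c_Ad(x,y)/r)T_ru(x)$.

\subsection{A Hardy inequality and a packing estimate}

Let $0<\delta<1$, let $v\ge0$ be a nonzero Lipschitz function with bounded support, and let $F=\{v>0\}$. We call a ball $B$ \emph{heavy} if $\mu(F\cap B)>\delta\mu(B)$. Define
\[
\rho_v(x)=\sup\big\{(2r-d(x,z))_+ : B(z,r)\text{ is heavy}\big\}.
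\]
By \eqref{lower}, the radii of heavy balls are bounded. Hence $\rho_v$ is finite and $1$-Lipschitz.

\begin{lemma}\label{hardy}
If \eqref{FK} holds and $\delta$ is small enough, depending only on $c_I$, $\eta$ and the doubling constant, then
\[
\int_F\frac v{\rho_v}\,d\mu\le\int_X\Lip v\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_v$. Balls contained in $F$ are heavy, so $\rho\ge2\dist(\cdot,X\setminus F)$. Thus $v/\rho$ is bounded on $F$, and the left-hand side is finite.

Since $\rho$ is $1$-Lipschitz, the Whitney construction (see \cite{MS}) gives a covering of $\{\rho>0\}$ by balls $B_i=B(x_i,r_i)$, with $r_i=\rho(x_i)/20$, such that the balls $3B_i$ have bounded overlap. It also gives a partition of unity of $C/r_i$-Lipschitz functions $\psi_i\ge0$ that vanish outside $2B_i$. On $3B_i$ we have $17r_i\le\rho\le23r_i$. All constants here depend only on the doubling constant.

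The ball $B(x_i,\rho(x_i))$ is not heavy, since otherwise $\rho(x_i)\ge2\rho(x_i)$. Applying \eqref{FK} to $v\psi_i$ in this ball, we obtain
\[
\frac1{r_i}\int_Xv\psi_i\,d\mu\le Cc_I\delta^\eta\int_{3B_i}\Big(\Lip v+\frac v{\rho}\Big)\,d\mu .
\]
Summing over $i$ gives
\[
\int_F\frac v\rho\,d\mu\le Cc_I\delta^\eta\Big(\int_X\Lip v\,d\mu+\int_F\frac v\rho\,d\mu\Big).
\]
It remains to choose $\delta$ so that $Cc_I\delta^\eta\le1/2$.
\end{proof}

We fix such a $\delta$. For each $j\in\mathbb Z$, take the balls of radius $2^{j+2}$ centered at the points of a maximal $2^j$-separated set. Let $\mathcal B$ be the family of all these balls. Each generation has bounded overlap, and every ball $B(x,r)$ is contained in some $B\in\mathcal B$ with $2r\le r_B<4r$.

Given $u\ge0$ and $\Lambda\ge1$, let $\mathcal D_\Lambda(u)$ consist of the balls $B=B(z,r)\in\mathcal B$ such that $u_B>0$ and
\[
R^\alpha u_{B(z,R)}\le\Lambda r^\alpha u_B\qquad\text{for all }R\ge r .
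\]
The reduction of the endpoint problem to a sum over maximizing balls is due to Weigt \cite{W}, who proved an estimate of the following type for dyadic cubes in $\R^n$. We derive it from Lemma \ref{hardy} by Maz'ya's truncation method.

\begin{lemma}\label{packing}
Assume \eqref{FK}, and let $0\le u\in BV(X)$. Then
\[
\sum_{B\in\mathcal D_\Lambda(u)}\frac{\mu(B)}{r_B}\,u_B\le C\|Du\|(X),
\]
where $C$ also depends on $\Lambda$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is a Lipschitz function with bounded support. Let $B=B(z,r)\in\mathcal D_\Lambda(u)$ and $x\in B$. If $B'=B(z',r')$ satisfies $d(x,z')<2r'$, then $B'\subset B(z,4\max\{r,r'\})$. Hence
\begin{equation}\label{compare}
u_{B'}\le
\begin{cases}
C(r/r')^\alpha u_B,& r'\ge r,\\
C(r/r')^\sigma u_B,& r'<r.
\end{cases}
\end{equation}
In particular, two balls of $\mathcal D_\Lambda(u)$ that contain $x$ and have averages in the same interval $[2^j,2^{j+1})$ have comparable radii. The number of such balls is thus bounded. Therefore, for all $x\in X$ and $k\in\mathbb Z$,
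\begin{equation}\label{geometric}
\sum_{\substack{B\in\mathcal D_\Lambda(u)\\ x\in B,\ u_B<2^{k+2}}}(2^{-k}u_B)^{1/\sigma}\le C .
\end{equation}

Let $v_k=\min\{(u-2^k)_+,2^k\}$, so that $\sum_k\Lip v_k\le2\Lip u$. We discard the indices with $v_k=0$ and write $\rho_k=\rho_{v_k}$. A ball $B'$ that is heavy for $v_k$ satisfies $u_{B'}\ge\delta2^k$. Since $\sigma\ge\alpha$, inequality \eqref{compare} gives
\[
\rho_k\le Cr_B(2^{-k}u_B)^{1/\sigma}\quad\text{on }B
\]
whenever $B\in\mathcal D_\Lambda(u)$ and $u_B<2^{k+2}$.

Choose $j$ with $u_B/4<2^j\le u_B/2$. Since $u\le2^j+\sum_{k\ge j}v_k$, we obtain
\[
\frac{\mu(B)}{r_B}\,u_B\le\frac2{r_B}\sum_{k\ge j}\int_Bv_k\,d\mu
\le C\sum_{k:\,u_B<2^{k+2}}(2^{-k}u_B)^{1/\sigma}\int_{B\cap\{v_k>0\}}\frac{v_k}{\rho_k}\,d\mu .
\]
We sum over $B$ and use \eqref{geometric} and Lemma \ref{hardy}. This gives
\[
\sum_{B\in\mathcal D_\Lambda(u)}\frac{\mu(B)}{r_B}\,u_B
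\le C\sum_k\int_X\Lip v_k\,d\mu\le C\int_X\Lip u\,d\mu .
\]

For general $u$, let $u_i\to u$ be as in the definition of $\|Du\|(X)$. We may assume that $u_i\ge0$. By \eqref{lower},
\[
R^\alpha|(u_i-u)_{B(z,R)}|\le c_l^{-1}r^{\alpha-Q}\|u_i-u\|_{L^1(X)}\qquad\text{for }R\ge r .
\]
Hence each ball of $\mathcal D_\Lambda(u)$ belongs to $\mathcal D_{2\Lambda}(u_i)$ for all large $i$. The claim follows from Fatou's lemma.
\end{proof}

\subsection{The endpoint estimate}

We use the Lorentz norm
\[
\|g\|_{L^{q,1}(X)}=\int_0^\infty\mu(\{|g|>t\})^{1/q}\,dt,
\]
which dominates the $L^q$ norm.

\begin{theorem}\label{metric}
Assume that $\mu$ is doubling and that \eqref{lower} and \eqref{FK} hold. Let $0<\alpha<Q$ and $q=Q/(Q-\alpha)$. Let $T$ be the discrete fractional maximal operator or, if \eqref{annular} holds, the centered or the noncentered one.

For every $u\in BV(X)$, the function $Tu$ is finite almost everywhere, and there is a lower semicontinuous $g\colon X\to[0,\infty]$ such that
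\begin{equation}\label{hajlasz}
Tu(x)\le Tu(y)+d(x,y)g(x)\qquad\text{for all }x\ne y,
\end{equation}
and
\[
\|g\|_{L^{q,1}(X)}\le C\|Du\|(X).
\]
Moreover, $\int_Xg\,d\nu\le C\|Du\|(X)$ for every Borel measure $\nu$ that satisfies $\nu(B)\le r_B^{-\alpha}\mu(B)$ for all balls $B$.
\end{theorem}

\begin{proof}
We may assume that $u\ge0$ and $u\ne0$. By \eqref{lower} and \eqref{T1}, $Tu$ is finite at the Lebesgue points of $u$. For the same reasons, $F_\eps=\sup_{r\ge\eps}T_ru$ is finite and positive everywhere for each $\eps>0$.

Fix $x\in X$, and let $r\ge\eps$ be an admissible radius with $T_ru(x)\ge F_\eps(x)/2$. Choose $B=B(z,r_B)\in\mathcal B$ with $B(x,9r)\subset B$ and $18r\le r_B<36r$. For $R\ge r_B$, take a rational $r'\in[2R,3R]$. Then $B(z,R)\subset B(x,r')$, and \eqref{T1} gives
\[
R^\alpha u_{B(z,R)}\le CT_{r'}u(x)\le CT_ru(x)\le Cr_B^\alpha u_B .
\]
Thus $B\in\mathcal D_\Lambda(u)$, where $\Lambda$ does not depend on $u$, $x$ or $\eps$.

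By \eqref{T2}, it follows that $T_ru(x)\le F_\eps(y)+d(x,y)g(x)$ with
\[
g=C\sum_{B\in\mathcal D_\Lambda(u)}r_B^{\alpha-1}u_B\chi_B .
\]
Taking the supremum over such $r$ and letting $\eps\to0$, we obtain \eqref{hajlasz}.

By \eqref{lower}, $\|\chi_B\|_{L^{q,1}(X)}=\mu(B)^{1-\alpha/Q}\le Cr_B^{-\alpha}\mu(B)$. Hence both estimates for $g$ follow from Lemma \ref{packing} and the triangle inequality.
\end{proof}

Inequality \eqref{hajlasz} implies that $g$ is a Haj\l asz gradient of $Tu$. All the assumptions, including \eqref{annular}, hold in Carnot groups with the Carnot--Carath\'eodory metric. They also hold in complete Riemannian manifolds with nonnegative Ricci curvature and Euclidean volume growth. In both cases the $(1,1)$-Poincar\'e inequality is classical, and \eqref{annular} follows from homogeneity and from the Bishop--Gromov theorem, respectively.

Our last example shows that Theorem \ref{metric} applies beyond spaces with a Poincar\'e inequality, and that \eqref{FK} cannot be omitted.

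\begin{example}
Let $X$ consist of two copies of $\R^2$ glued at the origin, with the length metric and the area measure. Then $\mu(B(x,r))=\pi(r^2+(r-|x|)_+^2)$, so doubling, \eqref{lower} and \eqref{annular} hold with $Q=2$. The Sobolev inequality holds on each copy, and hence on $X$. Thus \eqref{FK} holds and Theorem \ref{metric} applies.

The $(1,1)$-Poincar\'e inequality fails in this space. Indeed, let $v_t(x)=\min\{1,|x|/t\}$ on one copy and $v_t=0$ on the other. Then $\int_X\Lip v_t\,d\mu\to0$ as $t\to0$, while the mean oscillation of $v_t$ in $B(0,1)$ does not tend to zero.

Now replace the first copy by its closed unit disc. The measure is still doubling and satisfies \eqref{lower}. The functions $v_t$ show that the characteristic function $u$ of the disc has $\|Du\|(X)=0$. However, the discrete maximal function $Tu$ is positive and tends to zero at infinity. Hence \eqref{hajlasz} cannot hold with $g=0$ almost everywhere.
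\end{example}

\begin{thebibliography}{HKNT}

\bibitem[AP]{AP} J. M. Aldaz and J. P\'erez L\'azaro, Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem[AD]{AD} L. Ambrosio and S. Di Marino, Equivalent definitions of $BV$ space and of total variation on metric measure spaces, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem[BM]{BM} D. Beltran and J. Madrid, Regularity of the centered fractional maximal function on radial functions, J. Funct. Anal. 279 (2020), 108686.

\bibitem[BW]{BW} C. Bilz and J. Weigt, The one-dimensional centred maximal function diminishes the variation of indicator functions, arXiv:2107.12404.

\bibitem[BB]{BB} A. Bj\"orn and J. Bj\"orn, Nonlinear Potential Theory on Metric Spaces, EMS Tracts in Mathematics 17, 2011.

\bibitem[Bu]{Bu} S. M. Buckley, Is the maximal function of a Lipschitz function continuous?, Ann. Acad. Sci. Fenn. Math. 24 (1999), 519--528.

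\bibitem[Ca]{Ca} E. Carneiro, Regularity of maximal operators: recent progress and some open problems, arXiv:1912.04625.

\bibitem[CM]{CM} E. Carneiro and J. Madrid, Derivative bounds for fractional maximal functions, Trans. Amer. Math. Soc. 369 (2017), 4063--4092.

\bibitem[CW]{CW} E. Carneiro and J. Weigt, On the variation and asymptotics of maximal functions, arXiv:2610.18544.

\bibitem[HO]{HO} P. Haj\l asz and J. Onninen, On boundedness of maximal functions in Sobolev spaces, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

\bibitem[HKNT]{HKNT} T. Heikkinen, J. Kinnunen, J. Nuutinen and H. Tuominen, Mapping properties of the discrete fractional maximal operator in metric measure spaces, Kyoto J. Math. 53 (2013), 693--712.

\bibitem[HLNT]{HLNT} T. Heikkinen, J. Lehrb\"ack, J. Nuutinen and H. Tuominen, Fractional maximal functions in metric measure spaces, Anal. Geom. Metr. Spaces 1 (2013), 147--162.

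\bibitem[K]{K} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997), 117--124.

\bibitem[KS]{KS} J. Kinnunen and E. Saksman, Regularity of the fractional maximal function, Bull. London Math. Soc. 35 (2003), 529--535.

\bibitem[Ku]{Ku} O. Kurka, On the variation of the Hardy--Littlewood maximal function, Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem[LMP]{LMP} S.-Y. Liao, J. Madrid and E. A. Palsson, Sharp derivative inequalities for uncentered maximal functions, arXiv:2610.39178.

\bibitem[LM]{LM} H. Luiro and J. Madrid, The variation of the fractional maximal function of a radial function, Int. Math. Res. Not. (2019), 5284--5298.

\bibitem[MS]{MS} R. A. Mac\'\i as and C. Segovia, A decomposition into atoms of distributions on spaces of homogeneous type, Adv. Math. 33 (1979), 271--309.

\bibitem[Mi]{Mi} M. Miranda Jr., Functions of bounded variation on ``good'' metric spaces, J. Math. Pures Appl. 82 (2003), 975--1004.

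\bibitem[O]{O} OpenAI, An endpoint gradient bound for the centered disk maximal operator, preprint, 2026, github.com/openai/math.

\bibitem[W]{W} J. Weigt, Endpoint Sobolev bounds for fractional Hardy--Littlewood maximal operators, Math. Z. 301 (2022), 2317--2337.

\end{thebibliography}

\end{document}
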